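# Reeb stability for singular Riemannian foliations without infinitesimal closedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The global Reeb stability theorem of de Melo, Ribeiro dos Santos and Struchiner assumes that the infinitesimal foliation at a compact leaf is closed. We prove stability theorems on complete manifolds that assume nothing about infinitesimal foliations. A closed leaf whose holonomy group contains no nonabelian free group is always a limit of closed regular leaves. Consequently, if there is a compact leaf and every compact leaf has finite fundamental group, then all leaves are compact. The key step is to show that every singular Riemannian foliation of a round sphere has a compact regular leaf.

## 1. Introduction

Throughout, $\mathcal F$ is a singular Riemannian foliation of a complete connected $n$-manifold $M$. Leaves of maximal dimension are *regular*, and $q$ is their codimension. A foliation is *closed* if all its leaves are closed. A *tube* is a metric $\varepsilon$-neighbourhood.

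Let $L$ be a closed leaf and $p\in L$. Let $\mathcal F_p$ be the infinitesimal foliation of $V=\nu_pL$, let $\mathcal G^\ell$ be the linear holonomy groupoid of [AIMS], and let $H$ be its isotropy group at $p$. We call $\Gamma_L=H/H^0$ the *holonomy group* of $L$. It is a quotient of $\pi_1(L)$, and it is finite if $\mathcal G^\ell$ is proper at $L$. For regular $L$ it is the classical holonomy group.

### Known results

The best global stability theorem I know is due to de Melo, Ribeiro dos Santos and Struchiner [MRS, Theorem A]. For compact $M$ it states that the following are equivalent:

- all leaves are compact;
- there is a compact leaf $L$ such that $\mathcal G^\ell$ is proper at $L$ **and $\mathcal F_p$ is closed**;
- some leaf has a strong stability model with compact transverse leaves;
- the leaves are the fibres of a smooth map to $\mathbb R^N$, for some unspecified $N$.

The hypothesis on $\mathcal F_p$ already says that all leaves in a normal slice are compact. Without it, the results of [MRS] do not produce a second compact leaf.

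Existence theorems for compact leaves are known in restricted settings. For regular foliations they are due to Ghys [G], on compact simply connected manifolds with $\chi\ne0$, and to Oshikiri [O], in positive curvature and even codimension. Caramello and Ribeiro dos Santos [CR] prove analogous results for infinitesimally polar Killing foliations. They use smoothness of Molino's sheaf, which in general is the open strong Molino conjecture. On round spheres, compact leaves also exist by classification if the foliation is regular [LW] or its leaves have dimension at most three [R].

### New results

Call a group *small* if it has no nonabelian free subgroup. Finite, virtually solvable and amenable groups are small.

**Theorem 1 (local stability).** *Let $L$ be a closed leaf with $\Gamma_L$ small. Then every tube around $L$ contains a closed regular leaf with virtually abelian holonomy group. This leaf is compact if $L$ is.*

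**Theorem 2 (global stability).** *The following are equivalent.*

- **(a)** *Every leaf is closed.*
- **(b)** *There is a closed leaf $L$ such that $\mathcal G^\ell$ is proper at $L$ and $\mathcal F_p$ is closed.*
- **(c)** *There is a closed leaf, and $\mathcal G^\ell$ is proper at every closed leaf.*
- **(d)** *Some closed leaf has finite holonomy group and has maximal dimension among the closed leaves in some tube around it.*
- **(e)** *Some closed leaf has small holonomy group and has a tube containing no closed regular leaf with infinite virtually abelian holonomy group.*
- **(f)** *The leaves are exactly the fibres of a smooth map $M\to\mathbb R^{2q+1}$.*

*If these hold and one leaf is compact, then all leaves are compact and have strong stability models with compact transverse leaves.*

This contains [MRS, Theorem A]. The equivalence (a)⇔(b) follows directly from results of [MRS]. What is new is the sufficiency of (c), (d) and (e), none of which involves $\mathcal F_p$, and the bound in (f), valid also for noncompact $M$. Condition (e) also weakens properness to the absence of free subgroups.

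**Corollary 3.** *Let $L$ be a compact leaf with small fundamental group. Either all leaves are compact, or every tube around $L$ contains a compact regular leaf that has a finite cover with $b_1>0$. In particular, if there is a compact leaf and every compact leaf has finite fundamental group, then all leaves are compact.*

On some manifolds no compact leaf has to be assumed.

**Theorem 4.** *Let $M$ be a round sphere, or a compact simply connected manifold with $\chi(M)\neq0$. Then $\mathcal F$ has a compact regular leaf, and $\mathcal F$ is closed if and only if all compact regular leaves have finite holonomy.*

*If $M$ is a round sphere and $\mathcal F$ is not the foliation by points, then every torus of isometries preserving $\mathcal F$ leaves some compact regular leaf invariant.*

Smallness cannot be dropped from Theorem 1 or from (e); see Section 7. I do not decide whether properness of $\mathcal G^\ell$ at a single arbitrary singular leaf implies (a). The proofs do not use the strong Molino conjecture.

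## 2. Results used

A vector is *horizontal* if it is orthogonal to its leaf. A form $\beta$ is *basic* if $i_w\beta=0$ and $i_wd\beta=0$ for all $w$ tangent to leaves. A diffeomorphism is *foliated* if it maps leaves onto leaves. An *infinitesimal foliation* is a singular Riemannian foliation of a Euclidean space having $\{0\}$ as a leaf. It is invariant under positive scaling, and its leaves lie in spheres about $0$.

**(F1) Local structure** [Mo, Ch. 6], [AR, §2]. Each infinitesimal foliation splits orthogonally as $\mathbb R^s\times V'$. Here $\mathbb R^s$ is foliated by points, and $0$ is the only point leaf of $V'$. Near any point, $\mathcal F$ is diffeomorphic to a product $\mathbb R^l\times\mathbb R^s\times V'$, with $\mathbb R^l$ a single leaf. The stratum through the point corresponds to $\mathbb R^l\times\mathbb R^s\times 0$. The regular stratum $M_0$ is open, dense and connected.

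A singular stratum has $\dim V'\ge2$ and $s\le q-1$. We call it a *wall* if $s=q-1$, that is, if $V'$ is foliated by concentric spheres. Every stratum of codimension two is a wall.

**(F2) Closures** [Mo, Ch. 6], [AR]. The distance to a union of leaves is constant on each leaf. The leaf closures are embedded submanifolds and form a singular Riemannian foliation $\overline{\mathcal F}$. Each leaf closure lies in one stratum, and each of its leaves is dense in it.

**(F3) Projections** [AR, §§2.2, 4]. If $N$ is a leaf closure or a stratum, the nearest-point projection $\rho$ onto $N$ satisfies $d\rho(T\mathcal F)\subset T\mathcal F$ near $N$. This follows from Molino's homothetic lemma.

**(F4) Molino's sheaf** [Mo, Chs. 5–6 and Salem's Appendix D]. On $M_0$ there is a locally constant sheaf $\mathscr C$ of transverse Killing fields, with finite-dimensional stalks, whose values at $x$ span $T_x\overline{L_x}/T_xL_x$. On a local quotient, the flow of a section is, locally and for small times, a uniform limit of holonomy transformations. We represent transverse fields by horizontal vector fields.

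**(F5) Tubes** [MRS, Lemma 3.5, Theorem 3.8 and its proof]; see also [MR]. A thin tube $U$ around any closed leaf $L$ is foliated diffeomorphic to $P\times_HB$. Here $B\subset V$ is a ball, $P\to L$ is a principal $H$-bundle with $P$ connected, and the norm on $B$ gives the distance to $L$. The group $H$ acts faithfully on $V$ by foliated linear isometries, and $K=H^0$ preserves each leaf of $\mathcal F_p$. The leaves in $U$ are the images of the sets $P\times S$, for leaves $S\subset B$.

The groupoid $\mathcal G^\ell$ is proper at $L$ if and only if $H$ is compact. All leaves in $U$ are closed if and only if $H$ is compact and $\mathcal F_p$ is closed.

**(F6) Propagation** [MRS, Lemma 5.1]. If a nonempty open set is a union of closed leaves, then $\mathcal F$ is closed.

**(F7) Fundamental groups** [KR, Theorem C]. If $M$ is compact and $\pi_1(M)$ is virtually nilpotent, the leaves of a closed singular Riemannian foliation of $M$ have virtually nilpotent fundamental groups. Applied to $\overline{\mathcal F}$, this covers every compact leaf of an arbitrary $\mathcal F$.

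**(F8) Small groups.** Subgroups, quotients and extensions of small groups are small. By the Tits alternative [T], a small subgroup of a compact Lie group is virtually solvable. The identity component of its closure is therefore a torus, and the subgroup is virtually abelian.

## 3. A basic one-form in the absence of compact leaves

In this section $M$ is compact and simply connected, and $q\ge1$. Fix a Killing field $A$, possibly zero, whose flow $\psi_t$ is foliated. Let $A^h$ be its horizontal part on $M_0$.

Let $\varphi_t$ be the geodesic flow. It preserves the set $E$ of horizontal unit vectors. Over a stratum with parameters $(l,s)$ as in (F1), the set $E$ is a manifold of dimension
$$(l+s)+(n-l-1)=n+s-1.$$
Its part $E_0$ over $M_0$ has dimension $n+q-1$, and the other parts have smaller dimension. Hence, for every $t$,
$$E_0\cap\varphi_t^{-1}(E_0)\ \text{ is open and dense in }E_0. \tag{1}$$
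On this set, $\varphi_t$ is a diffeomorphism onto an open subset of $E_0$.

**Lemma 5.** *The sheaf $\mathscr C$ is constant on $M_0$. Let $\mathfrak a$ be its space of global sections, and let $Z=cA^h+X$ with $c\in\mathbb R$ and $X\in\mathfrak a$. Put $\mu(v)=\langle Z,v\rangle$ for horizontal $v$ over $M_0$. Then:*

1. *$\mu(\varphi_tv)=\mu(v)$ whenever $v$ and $\varphi_tv$ both lie over $M_0$;*
2. *$|Z|$ is bounded on $M_0$.*

*Proof.* **Near a wall.** Take small Fermi coordinates $(u,b,w)$ on a product neighbourhood $O$ of a point of a wall $\Sigma$. Here $(u,b)\in\mathbb R^l\times\mathbb R^{q-1}$ are foliated coordinates of the nearest point of $\Sigma$, and $r=|w|$ is the distance to $\Sigma$. By (F2) and (F3), the functions $b$ and $r$ are constant on plaques. By dimension, the plaques of $O\setminus\Sigma\subset M_0$ are exactly the fibres of $(b,r)$, each a product of a disc and a sphere.

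A germ of $\mathscr C$ is a vector field in the variables $(b,r)$, and continuation along a plaque does not change this expression. Every loop in $O\setminus\Sigma$ is homotopic to a loop in a plaque. So $\mathscr C$ is constant on $O\setminus\Sigma$.

A section $X$ is tangent to leaf closures, so $Xr=0$. As a Killing field of the local quotient, it therefore commutes with $\nabla r=\partial_r$. Thus
$$X\equiv\sum_i X^i(b)\,\partial_{b_i}\pmod{T\mathcal F}, \tag{2}$$
and the right side is smooth on all of $O$.

**Constancy.** By the above, $\mathscr C$ extends to a locally constant sheaf on the open set $M_1=M_0\cup\{\text{walls}\}$. Its complement consists of strata of codimension at least three. Hence $M_1$ is simply connected, and $\mathscr C$ is constant.

**Proof of 1.** We use a dimension count as in [LT]. The vectors of $E$ that lie over $M\setminus M_1$, or are tangent to a wall, form countably many manifolds of dimension at most $n+q-3$. Their orbits under $\varphi_t$ meet $E_0$ in a null set. So for almost every $v\in E_0$, the geodesic $\gamma_v$ meets the singular set only in walls and only at isolated times.

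At regular times $\langle Z,\gamma_v'\rangle$ is locally constant, because $Z$ is a transverse Killing field. By (2), it extends continuously across the singular times. It is therefore constant. Statement 1 follows for all $v$ by continuity and scaling.

**Proof of 2.** Fix a leaf closure $N\subset M_0$. Given $x\in M_0$, a shortest geodesic from $x$ to $N$ is horizontal. So there are $v\in E_0$ over $x$ and $t\in[0,\operatorname{diam}M]$ with $\varphi_tv$ over $N$.

The norm $|Z(x)|$ is the norm of the derivative of $\mu$ at $v$ along the horizontal space at $x$. Near $v$ we have $\mu=\mu\circ\varphi_t$. In the Sasaki metric this gives
$$|Z(x)|\le\|d\mu_{\varphi_tv}\|\,\|(d\varphi_t)_v\|.$$
Both factors are uniformly bounded, since $E_0|_N$ and $[0,\operatorname{diam}M]\times T^1M$ are compact. ∎

**Lemma 6.** *Suppose that no compact leaf is invariant under the flow $\psi_t$. Then there are a field $Z=cA^h+X$ as in Lemma 5 and a smooth basic one-form $\omega$ on $M$ with $\omega(Z)=1$ on $M_0$. The form $\omega$ has no zeros, so $\chi(M)=0$.*

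*Proof.* We first prove a local version.

**Claim.** For each leaf closure $N$ there are a tube $U_N$ and a proper subspace $\mathfrak b_N\subset\mathbb R\oplus\mathfrak a$ with the following property. If $(c,X)\notin\mathfrak b_N$, then some smooth basic one-form $\omega_N$ on $U_N$ satisfies $\omega_N(Z)=1$ on $U_N\cap M_0$.

*Case 1: $N$ is not invariant under the flow.* Fix $x\in N$. The function $g(t)=d(\psi_tx,N)^2$ is smooth near $0$, and $g(0)=0$. It does not vanish identically near $0$, because $\psi_t$ permutes leaf closures. Choose a small $t$ with $g'(t)\ne0$.

The function $f=d(\psi_t(\cdot),N)^2$ is basic and smooth near $N$. The function $Af$ is also basic, and it equals $g'(t)$ on $N$. So it has no zeros on some tube $U_N$. Also $Xf=0$ for all $X\in\mathfrak a$. Take $\mathfrak b_N=\{c=0\}$ and $\omega_N=df/(c\,Af)$.

*Case 2: $N$ is invariant.* Let $\rho:U_N\to N$ be the nearest-point projection. For a thin tube, the following hold:

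- (i) $d\rho(T_z\mathcal F)=T_{\rho(z)}\mathcal F$ for all $z\in U_N$;
- (ii) the restriction of $\rho$ to each stratum is a submersion.

Indeed, take a chart as in (F1) centred at $y\in N$. The $\mathbb R^l$ directions are everywhere tangent to leaves, and the $\mathbb R^l\times\mathbb R^s$ directions are everywhere tangent to strata. At $y$, the map $d\rho$ is injective on the former and maps the latter onto $T_yN$. These are open conditions, so (F3) and compactness of $N$ give (i) and (ii).

By (ii), the singular strata meet each ball $\rho^{-1}(y)$ in codimension at least two. Thus $\rho^{-1}(y)\cap M_0$ is nonempty and connected.

Near a regular point, $\rho$ induces a submersion $\bar\rho:Y\to Y'$ from a local quotient of $\mathcal F$ to a local quotient of $\mathcal F|_N$. Holonomy along a leafwise path $\gamma$ covers holonomy along $\rho\circ\gamma$. Hence holonomy transformations of $Y$ locally map fibres of $\bar\rho$ into fibres. By (F4), so does the flow of each $X\in\mathfrak a$. Therefore $X$ is locally $\bar\rho$-projectable.

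It follows that $d\rho(X(z))$ modulo $T\mathcal F$ is locally constant, hence constant, for $z\in\rho^{-1}(y)\cap M_0$. So $X$ projects to a smooth transverse field $X_N$ of the regular Riemannian foliation $\mathcal F|_N$. The field $A$ also projects, since $\rho$ commutes with $\psi_t$. We obtain a linear map $(c,X)\mapsto Z_N$. Let $\mathfrak b_N$ be its kernel.

The norm $|Z_N|$ is constant on leaves, hence on $N$. If it is nonzero, then
$$\omega_N=|Z_N|^{-2}\,\rho^*\langle Z_N,\cdot\rangle$$
has the required properties.

It remains to show that $\mathfrak b_N$ is proper. Suppose that $X_N=0$ for all $X\in\mathfrak a$, and take a leaf closure $N'\subset U_N\cap M_0$. By (F4) and (i), $d\rho(TN')=T\mathcal F$. So $\rho$ maps $N'$ submersively into a single leaf of $N$. The image is compact and open in that leaf. The leaf is therefore compact and equals $N$, contrary to the hypothesis. This proves the Claim.

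Now choose finitely many tubes $U_{N_i}$ such that the tubes of half the radius cover $M$. Cutoff functions of $d(\cdot,N_i)^2$ give a subordinate smooth basic partition of unity $(\chi_i)$. Choose $(c,X)$ outside the finitely many subspaces $\mathfrak b_{N_i}$, and put $\omega=\sum_i\chi_i\omega_{N_i}$. This form is basic, and $\omega(Z)=1$ on $M_0$.

By Lemma 5, $|Z|\le C$ for some $C$. Hence $|\omega|\ge1/C$ on $M_0$, and so on $M$. ∎

## 4. Invariant compact leaves on spheres

**Proposition 7.** *Let $M$ be the unit sphere $S^n$, and suppose that $\mathcal F$ is not the foliation by points. Let $A$ be a Killing field with foliated flow. Then some compact leaf is invariant under this flow.*

If there were no such leaf, the horizontal directions on which $\mu$ is positive would behave like a homotopy $n$-sphere with a free circle action, given by the geodesic flow. A Gysin argument then forces its top class to be basic, which is impossible. We carry this out with differential forms, which lets us work over the regular stratum.

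*Proof.* If $q=0$, then $M$ is a leaf. So assume $1\le q<n$, and suppose that the conclusion fails. Take $Z$ and $\omega$ from Lemma 6, with $|Z|\le C$. Since $\chi(M)=0$, we have $n=2k+1$.

Let $\pi:T^1M\to M$ be the projection. The field $\sigma=\omega^\sharp/|\omega|$ is a smooth horizontal section of $\pi$, and $\mu(\sigma)=1/|\omega|$ on $M_0$. Fix $0<\delta<\min_M 1/|\omega|$, and put
$$W=\{v\in E_0:\mu(v)>\delta\}.$$
This is an open subset of $E_0$ containing $\sigma(M_0)$.

**Step 1: two algebras of forms.** Let $\Omega$ be the differential algebra of forms on $W$ that are pullbacks of smooth forms on $T^1M$. Equivalently, they are pullbacks of forms defined near the compact closure $\overline W\subset T^1M$. Let $R$ be the geodesic vector field, which is tangent to $W$. The canonical contact form gives $\alpha\in\Omega$ with $\alpha(R)=1$ and $i_Rd\alpha=0$.

By (1) and Lemma 5, $\varphi_t$ maps an open dense subset of $W$ into $W$. So if a form $\beta$ on $T^1M$ pulls back to zero on $W$, then so does $\varphi_t^*\beta$. Thus the $2\pi$-periodic flow $\varphi_t$ acts on $\Omega$, and averaging over a period is well defined on $\Omega$. Averaging commutes with $d$, and it is a projection onto the forms with $\mathcal L_R\beta=0$.

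Over a foliated chart $D\times Y$ of $M_0$, with plaque $D$ and local quotient $Y$, we have $E_0=D\times T^1Y$. There $\alpha$ is the pullback of the contact form of $T^1Y$. The distribution $\mathcal V=TD$ on $E_0$ therefore equals $\ker\alpha\cap\ker d\alpha$, computed on $E_0$. In particular, $\varphi_t$ preserves $\mathcal V$ on the set (1). Put
$$\Omega_b=\{\beta\in\Omega:\ i_w\beta=0\text{ and }i_wd\beta=0\text{ for all }w\in\mathcal V\}.$$
This is a differential subalgebra containing $\alpha$. By density and continuity it is preserved by each $\varphi_t^*$, and so by averaging. If $\beta\in\Omega_b$ and $\mathcal L_R\beta=0$, then $i_R\beta\in\Omega_b$, because $d\,i_R\beta=-i_Rd\beta$.

**Step 2: vanishing of cohomology.** We show:

- **(V1)** closed forms in $\Omega$ of degree $0<j<n$ are exact in $\Omega$;
- **(V2)** closed forms in $\Omega_b$ of degree $j>q$ are exact in $\Omega_b$.

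For $\tau\in[0,1]$ put
$$h_\tau(v)=\frac{(1-\tau)\sigma(\pi v)+\tau v}{|(1-\tau)\sigma(\pi v)+\tau v|}.$$
For $v\in W$, the numerator is horizontal and has $\mu>\delta$. Its norm therefore lies between $\delta/C$ and $1$. So $h$ maps $[0,1]\times W$ into $W$, and it is smooth near $[0,1]\times\overline W$.

The operator $Q\beta=\int_0^1 i_{\partial_\tau}h^*\beta\,d\tau$ thus preserves $\Omega$, and
$$\beta-\pi^*\sigma^*\beta=dQ\beta+Qd\beta. \tag{3}$$
Here $\sigma^*\beta$ is a smooth form on all of $M$, computed from any extension of $\beta$ to $T^1M$. It does not depend on the extension, since $\sigma(M_0)\subset W$ and $M_0$ is dense. Now (V1) follows from (3) and $H^j(S^n;\mathbb R)=0$.

In a chart $D\times Y$, the fields $Z$ and $\sigma$ are horizontal lifts of fields on $Y$. So $W$ has the form $D\times W'$, and $h_\tau$ has the form $\mathrm{id}_D\times h'_\tau$. Hence $Q$ preserves $\Omega_b$. Moreover $d\sigma(T\mathcal F)\subset\mathcal V$, so for $\beta\in\Omega_b$ the form $\sigma^*\beta$ is basic on $M_0$. It therefore vanishes if its degree exceeds $q$, and (3) gives (V2).

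**Step 3: descent.** Let $\mathcal D$ be either $\Omega$ or $\Omega_b$. Write $P_m(\mathcal D)$ for the statement
$$(d\alpha)^m=d\eta\quad\text{for some }\eta\in\mathcal D\text{ with }i_R\eta=0.$$
Assume $P_{m+1}(\mathcal D)$, with primitive $\eta$. Then $\theta=\alpha\wedge(d\alpha)^m-\eta$ is closed of degree $2m+1$. It satisfies $i_R\theta=(d\alpha)^m$, and hence $\mathcal L_R\theta=0$.

Suppose that $\theta=d\zeta$ with $\zeta\in\mathcal D$. After averaging we may assume $\mathcal L_R\zeta=0$. Then
$$(d\alpha)^m=i_Rd\zeta=d(-i_R\zeta),$$
so $P_m(\mathcal D)$ holds.

For large $m$ we have $(d\alpha)^m=0$, so $P_m(\Omega_b)$ holds. For $m\ge k$ we have $2m+1\ge n>q$, so (V2) lets us descend to $P_k(\Omega_b)$. This implies $P_k(\Omega)$. For $0\le m<k$ we have $0<2m+1<n$, so (V1) lets us continue down to $m=0$.

At that last step $\zeta$ is a function, and we get $1=i_Rd\zeta=\mathcal L_R\zeta=0$ on the nonempty set $W$. This is a contradiction. ∎

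## 5. Proof of Theorem 1

We use the notation of (F5), and regard $H$ as a subgroup of $O(V)$.

**Lemma 8.** *Let $L$ be a closed leaf with $\Gamma_L$ small. There is $A\in\mathfrak{so}(V)$, with every $e^{tA}$ foliated, that has the following property. Let $S$ be a compact leaf of $\mathcal F_p$ with $e^{mA}S=S$ for some integer $m\ge1$. Then $HS$ is a finite union of leaves, and for small $\lambda>0$,*
$$L_\lambda=P\times_H(\lambda HS)$$
*is a closed leaf of $\mathcal F$ of dimension $\dim L+\dim S$. Its distance to $L$ tends to zero with $\lambda$.*

*Proof.* The foliated elements of $O(V)$ form a closed subgroup. Indeed, let $g_i\to g$ with $g_i$ foliated. Lower semicontinuity of leaf dimension, applied to $g_i$ and $g_i^{-1}$, shows that $g$ preserves leaf dimensions. The tangent spaces $T_{g_iv}\mathcal F_p$ then converge to $T_{gv}\mathcal F_p$. So $g$ preserves the tangent spaces of the leaves and is foliated.

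Let $J$ and $\overline K$ be the closures of $H$ and $K$ in $O(V)$. The image of $H$ in the compact Lie group $J/\overline K$ is dense, and it is a quotient of $\Gamma_L$. By (F8), the identity component $T$ of $J/\overline K$ is a torus. Choose $A$ in the Lie algebra of $J$ so that the image of $e^A$ generates a dense subgroup of $T$. The same then holds for $e^{mA}$, for every $m\ge1$.

The stabilizer of the compact set $S$ in $J$ is closed, and it contains $K$ and $e^{mA}$. It therefore contains the preimage of $T$, which has finite index in $J$. So $HS$ is a finite union of compact leaves. The remaining statements follow from (F5). ∎

**Lemma 9.** *Let $L$ be a closed leaf.*

1. *If $L$ is singular and $\Gamma_L$ is small, then every tube around $L$ contains a closed leaf of larger dimension.*
2. *If $\pi_1(L)$ is small, then every tube around $L$ contains a closed regular leaf.*

*Proof.* For 1, take $A$ from Lemma 8 and write $V=\mathbb R^s\times V'$ as in (F1). Foliated isometries preserve this splitting. The unit sphere of $V'$ carries a singular Riemannian foliation without point leaves. By Proposition 7 it has a compact leaf $S$ invariant under all $e^{tA}$. The leaves $L_\lambda$ of Lemma 8 are closed and have dimension larger than $\dim L$.

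For 2, we may assume that $L$ is singular. The leaf $L_\lambda$ just constructed is a fibre bundle over $L$, and the components of the fibre are copies of $S$. This gives an exact sequence
$$\pi_1(S)\to\pi_1(L_\lambda)\to\pi_1(L).$$
By (F7), applied to the unit sphere of $V'$, the group $\pi_1(S)$ is small. Hence $\pi_1(L_\lambda)$ is small, and we may repeat the construction in a thin tube around $L_\lambda$. The dimension increases each time, so the process ends at a regular leaf. ∎

**Lemma 10.** *Let $g$ be a foliated linear isometry of an infinitesimal foliation on $V$. Then there are a compact regular leaf $S$ and an integer $m\ge1$ with $g^mS=S$.*

*Proof.* Let $M_g$ be the quotient of $\mathbb R\times V$ by $(t,v)\mapsto(t+1,gv)$. This complete flat manifold carries a singular Riemannian foliation whose leaves are the images of the sets $\mathbb R\times S$. The image of $\mathbb R\times\{0\}$ is a leaf with fundamental group $\mathbb Z$.

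By Lemma 9, $M_g$ has a closed regular leaf. Its preimage is $\mathbb R\times\bigcup_{j\in\mathbb Z}g^jS$ for some regular leaf $S\subset V$. So $\bigcup_jg^jS$ is a closed and bounded embedded submanifold of $V$, in which each $g^jS$ is open. There are therefore only finitely many distinct $g^jS$, and each is compact. ∎

*Proof of Theorem 1.* Take $A$ from Lemma 8, and apply Lemma 10 to $g=e^A$. We obtain a compact regular leaf $S$ of $\mathcal F_p$ for which the leaves $L_\lambda$ are closed, regular and arbitrarily close to $L$. They are compact if $L$ is.

It remains to examine their holonomy. Under the covering $P\times_KB\to P\times_HB$, the leaf $\widehat L=P\times_K\lambda S$ is a normal covering of $L_\lambda$. Its deck group is the stabilizer of $S$ in $\Gamma_L$, which is small.

The submersion $P\times B\to P\times_KB$ pulls the foliation back to $P\times\mathcal F_p$. Since $K$ is connected, $\pi_1(P\times\lambda S)\to\pi_1(\widehat L)$ is onto. So the holonomy group of $\widehat L$ equals that of $\lambda S$ in $\mathcal F_p$. This is a quotient of $\pi_1(S)$, which is small by (F7).

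The holonomy group of $L_\lambda$ is thus an extension of small groups. It is a subgroup of $O(q)$, so it is virtually abelian by (F8). ∎

## 6. The global results

*Proof of Theorem 2.* By (F5), condition (a) implies (b) and (c). It also implies (e), since all holonomy groups are then finite. By (F5) and (F6), (b) implies (a).

A closed regular leaf with finite holonomy satisfies (b), because there $\mathcal F_p$ is the foliation by points and $H=\Gamma_L$. This gives the following implications.

- **(c)⇒(d).** Take a closed leaf of the largest dimension among closed leaves.
- **(d)⇒(b).** By Lemma 9(1), the leaf in (d) is regular.
- **(e)⇒(b).** By Theorem 1, the tube in (e) contains a closed regular leaf with virtually abelian holonomy. By hypothesis, this holonomy is finite.

Clearly (f) implies (a). We prove **(a)⇒(f)** by a general position argument in the style of Whitney.

The leaf space is a separable metric space. Every thin tube around a leaf $L$ is the set where some smooth basic function is positive, namely a cutoff function of $d(\cdot,L)^2$. Countably many such tubes form a basis of the leaf space. So there are smooth basic functions $f_1,f_2,\dots$ that separate leaves.

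Fix a compact exhaustion $(C_j)$ of $M$. Rescale $f_j$ so that its derivatives of order at most $j$ are bounded by $2^{-j}$ on $C_j$. For any sequence $a=(a_j)$ in $[0,1]^{2q+1}$, the map
$$\Phi_a=\sum_ja_jf_j:M\to\mathbb R^{2q+1}$$
is then smooth and basic. Choose the $a_j$ independently and uniformly at random.

Taking transversals within the strata, we find countably many smooth discs of dimension at most $q$ whose union meets every leaf. Fix two of them, $D$ and $D'$, and an index $j$. Consider the event that $\Phi_a(x)=\Phi_a(y)$ for some $(x,y)\in D\times D'$ with $f_j(x)\ne f_j(y)$. It is $\sigma$-compact, hence measurable. When the $a_i$ with $i\neq j$ are fixed, it forces
$$a_j=-\sum_{i\ne j}a_i\,\frac{f_i(x)-f_i(y)}{f_j(x)-f_j(y)}.$$
The right side is a smooth map from a manifold of dimension at most $2q$ to $\mathbb R^{2q+1}$, so its image is null. By Fubini's theorem the event has probability zero. There are countably many such events, so almost every $\Phi_a$ separates leaves. This proves (f).

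Finally, if one leaf is compact, then every leaf is bounded by (F2). Under (a) all leaves are then compact. They have strong stability models with compact transverse leaves by [MRS, Theorem C], which gives such a model at every leaf that has a tube of compact leaves. ∎

*Proof of Corollary 3.* If some leaf is noncompact, then (e) fails. So every tube around $L$ contains a closed, hence compact, regular leaf $L'$ with infinite virtually abelian holonomy group. This group is finitely generated. Therefore a finite-index subgroup of $\pi_1(L')$ maps onto $\mathbb Z$. ∎

*Proof of Theorem 4.* The foliation by points and the foliation with one leaf are trivial cases.

Let $M$ be a round sphere, and let $T$ be a torus of foliated isometries, possibly trivial. Choose $g\in T$ generating a dense subgroup, and apply Lemma 10 to the cone over $\mathcal F$. After scaling, we get a compact regular leaf in $M$ that is invariant under a power of $g$. It is therefore invariant under $T$.

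If $M$ is compact and simply connected with $\chi(M)\ne0$, then Lemma 6 with $A=0$ gives a compact leaf. By (F7) and Theorem 1 there is a compact regular leaf.

In both cases, (F7) shows that the compact leaves have small holonomy. If all compact regular leaves have finite holonomy, then (e) of Theorem 2 holds and $\mathcal F$ is closed. The converse follows from (a)⇒(c). ∎

## 7. Two examples

**Smallness is needed.** Let $\Sigma$ be a closed surface of genus two, and let $\pi_1(\Sigma)\to SU(2)$ have dense image. Foliate $\mathbb C^2$ by the orbits of scalar multiplication by $U(1)$. The flat bundle $\widetilde\Sigma\times_{\pi_1(\Sigma)}\mathbb C^2$ is complete, and the images of the sets $\widetilde\Sigma\times U(1)v$ form a singular Riemannian foliation.

The zero section is a compact singular leaf. Every other leaf has dimension three and is dense in a five-dimensional sphere bundle. So there is no closed regular leaf, and both Theorem 1 and (e)⇒(a) fail without smallness.

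**The second alternative of Corollary 3 occurs.** Consider the irrational flow $(e^{it}z_1,e^{i\theta t}z_2,x)$ on $S^4$ from [MRS, Example 5.4]. The poles are point leaves, and their infinitesimal foliations are not closed. They are limits of the regular circle leaves in $\{z_1z_2=0\}$, whose holonomy groups are infinite cyclic.
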